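\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\res}{\operatorname{res}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sff}{\mathsf f}
\newcommand{\vm}{\mathbf m}
\newcommand{\vN}{\mathbf N}

\title{One nondegenerate negative symmetry implies integrability\\ for KdV-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all equations $u_t=u_{xxx}+f(u,u_x,u_{xx})$ that admit a negative symmetry $\partial_x^ku_z=G$, of any order $k$, without $z$-integrals. We do not assume integrability, a recursion operator or a spectral parameter. Up to point transformations there are twelve families, and all are known to be integrable. Conversely, each of them has such a symmetry of order two. Negative symmetries that do have $z$-integrals come from differential substitutions.
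\end{abstract}

\section{Introduction}

A negative symmetry of an evolution equation is a compatible equation such as $u_{xxz}=G$, in which $u_z$ is nonlocal. The sine-Gordon equation and the associated Camassa--Holm equation are examples. Adler \cite{A1,A2} derived negative symmetries from recursion operators and from pairs of chains. Kolesnikov \cite{K1} formalized the second method in terms of consistent triples, each made of a KdV-type equation, a dressing chain and a Volterra-type chain. More triples are given in \cite{Gar,K2}, and related third order hyperbolic equations are studied in \cite{AS}.

The starting point of these constructions is an evolution equation already known to be integrable. The classification of hyperbolic equations with third order symmetries \cite{MS1} likewise assumes that the symmetries belong to the Svinolupov--Sokolov list \cite{SS,MS2}. Negative symmetries also occur under the name of generalized invariant manifolds \cite{HK}, and in \cite{HKS} a suitable pair of linear ones is conjectured to characterize integrability.

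Here we leave both the evolution equation and its negative symmetry unknown. We assume that neither depends explicitly on $x$, and we prove the following.
\begin{itemize}
\item A single negative symmetry without $z$-integrals, of any order, forces a KdV-type equation into an explicit list of integrable equations (Theorem \ref{th1}).
\item Every equation of the list has such a symmetry of the form $u_{xxz}=G$ considered in \cite{K1} (Theorem \ref{th2}).
\item The KdV-type equation of any consistent triple is in the list, unless the dressing chain degenerates in a specified way.
\end{itemize}

The list itself is not new. What is new is that it follows from this hypothesis. The canonical densities and the division into cases are those of \cite{SS,MS2}, where the densities are assumed to be conserved in $t$. We know only that they are conserved in $z$, and this weaker property has to suffice. Obtaining conservation laws from a commuting flow, and integrals from a characteristic Lie algebra, are ideas of \cite{ZS,SY}. We also use the prolongation method \cite{WE}, with a reduction of order similar to that of \cite{IM}.

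Section \ref{s2} contains the definitions and statements. Section \ref{s3} derives general consequences of compatibility. Theorem \ref{th1} is proved in Section \ref{s4}, and Theorem \ref{th2} in Section \ref{s5}. Section \ref{s6} lists the questions left open.

\section{Preliminaries}\label{s2}

We use these conventions.
\begin{itemize}
\item Functions are complex analytic and are considered near generic points.
\item We write $u_j=\partial_x^ju$, $V=u_z$, $V_j=\partial_x^jV$ and $\partial_j=\partial/\partial u_j$. A \emph{local} function depends only on finitely many $u_j$. Its linearization is $a_*=\sum\partial_j(a)D^j$.
\item $O(D^j)$ denotes a formal pseudodifferential operator of order at most $j$, and $\res$ is the coefficient of $D^{-1}$.
\end{itemize}
Consider the equations
\begin{gather}
u_t=F=u_3+f(u,u_1,u_2),\label{F}\\
V_k=G(u,\dots,u_k,V,\dots,V_{k-1}),\qquad k\ge1.\label{G}
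\end{gather}
On functions of $u_j$ and $V,\dots,V_{k-1}$, let $D$ be the total $x$-derivative by virtue of (\ref{G}). Put $D_tu_j=D^jF$ and $D_tV_i=D^iF_*(V)$.

\begin{definition}
Equation (\ref{G}) is a \emph{negative symmetry of order $k$} of (\ref{F}) if $[D,D_t]=0$.
\end{definition}
For $k=2$ this is the autonomous case of Definition 2 in \cite{K1}. For local $a$ put $D_za=a_*(V)$. The derivation $D_z$ commutes with $D$ and $D_t$.

Some further condition is needed, since $u_{xxz}=0$ is compatible with $u_t=u_3+f(u_2)$ for every $f$.

\begin{definition}
A \emph{$z$-integral} is a nonconstant local function $w$ with $D_zw=0$. A negative symmetry is \emph{nondegenerate} if it has no $z$-integrals.
\end{definition}

The degenerate case is described in the same way as for hyperbolic equations \cite{Sok}.

\begin{prop}\label{deg}
Let $w$ be a $z$-integral of least order. Then every $z$-integral is a function of $w,Dw,\dots$. In particular, $w$ is a differential substitution from (\ref{F}) to an evolution equation.
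\end{prop}
\begin{proof}
The integrals of order at most $l$ are the common invariants of the vector fields
\begin{equation}\label{char}
\sum_{j=0}^lD^j(V)\,\partial_j,
\end{equation}
in which $V,\dots,V_{k-1}$ are parameters. Since $D^jV$ has order at most $j$, these fields project to the corresponding fields for smaller $l$. Let $m$ be the order of $w$. The Lie algebra they generate has full rank $m$ for $l=m-1$, hence rank at least $m$ for $l\ge m$. So there are at most $l-m+1$ independent integrals, and $w,\dots,D^{l-m}w$ is such a set. Finally, $D_zD_tw=0$.
\end{proof}

\begin{theorem}\label{th1}
If (\ref{F}) has a nondegenerate negative symmetry, then a point transformation, possibly involving $x$ and $t$, takes it to one of the equations
\begin{align*}
u_t&=u_3+uu_1,\tag{K1}\\
u_t&=u_3+u^2u_1,\tag{K2}\\
u_t&=u_3+u_1^2,\tag{K3}\\
u_t&=u_3-\tfrac12u_1^3+(c_1e^{2u}+c_2e^{-2u})u_1,\tag{K4}\\
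u_t&=u_3-\frac{3u_1u_2^2}{2(u_1^2+1)}+c_1(u_1^2+1)^{3/2}+c_2u_1^3,\tag{K5}\\
u_t&=u_3-\frac{3u_1u_2^2}{2(u_1^2+1)}-\tfrac32\wp(u)u_1(u_1^2+1),\tag{K6}\\
u_t&=u_3-\frac{3u_2^2}{2u_1}+\frac{R(u)}{u_1},\tag{K7}\\
u_t&=u_3-\frac{3u_2^2}{4u_1}+c_1u_1^{3/2}+c_2u_1^2,\tag{K8}\\
u_t&=(w-2u)(w_2+3ww_1+w^3)-\tfrac12(w_1+w^2)^2-c_1(2w_1+w^2),\tag{K9}\\
u_t&=u_3+3u^2u_2+9uu_1^2+3u^4u_1,\tag{K10}\\
u_t&=u_3+3uu_2+3u_1^2+3u^2u_1+c_1,\tag{K11}\\
u_t&=u_3.\tag{K12}
\end{align*}
Here $c_1,c_2$ are constants, $R$ is a polynomial of degree at most $4$, and $\wp$ is a nonconstant solution of $(d\wp/du)^2=4\wp^3-g_2\wp-g_3$. In (K9), $w=2u+\sqrt{2u_1+4u^2+2c_1}$ and $w_j=D^jw$.
\end{theorem}

\begin{theorem}\label{th2}
Each of (K1)--(K12), for all values of the constants, has a nondegenerate negative symmetry of order two.
\end{theorem}

\begin{remark}\label{elim}
Let finitely many nonlocal variables $y$ be defined by compatible equations in $x$ and $t$. Suppose that $V$ depends on $y$, solves $D_tV=F_*(V)$, and that each $D^jV$ depends only on $y,u,\dots,u_j$. Let $k$ be the first index for which $D^kV$, as a function of $y$, is dependent on the preceding derivatives. This dependence is a negative symmetry of order $k$.

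In particular, suppose that $\tilde u(u,u_1)$ satisfies an equation of the form (\ref{F}). Taking $y=(u,V,\dots,V_{k-1})$, we see that a nondegenerate negative symmetry for $u$ induces one for $\tilde u$.
\end{remark}

\begin{cor}
Let (\ref{F}) form a consistent triple with the chains $Tu_1=h(u,u_1,Tu)$ and $u_z=g(T^{-1}u,u,Tu)$, so that the shift $T$ and $D,D_t,D_z$ commute. Assume that $h$ depends on $u_1$ and $g$ depends on $Tu$. If the first chain implies no relation $Tw=\Psi(w)$ with a nonconstant local $w$, then (\ref{F}) is equivalent to one of (K1)--(K12).
\end{cor}
\begin{proof}
Eliminating $T^{\pm1}u$ gives a negative symmetry. Suppose it has a $z$-integral, and take one, $w$, of least order. The function $Tw$ depends on $Tu$ and the $u_j$. In $D_zTw=0$ the variable $T^2u$ enters only through $D_zTu$, so $Tw$ is local. It is an integral of the same order as $w$, whence $Tw=\Psi(w)$ by Proposition \ref{deg}. This is excluded, and Theorem \ref{th1} applies.
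\end{proof}

\section{Compatible equations}\label{s3}

In Sections \ref{s3} and \ref{s4}, (\ref{G}) is a nondegenerate negative symmetry of (\ref{F}). This property is preserved by changes $u\to U(u)$ and by the Galilean transformation $F\to F+\const\cdot u_1$, which we use freely. Other transformations involving $x,t$ occur only as the last step of a case.

\subsection{Densities conserved by the negative flow}

Write $a\sim b$ if $a-b\in\operatorname{Im}D+\ker D$. For local functions, write $a\equiv b$ if $a-b=D\sigma+\const$ with a local $\sigma$. The space
\[
\cC=\{\theta\text{ local}:\ D_z\theta\sim0\}
\]
is closed under $\equiv$ and under $D_t$. Put
\[
L=D^k-\sum_{i<k}\frac{\partial G}{\partial V_i}D^i,\qquad M=\sum_{j\le k}\partial_j(G)D^j,\qquad Z=L^{-1}M=\zeta_0+\zeta_1D^{-1}+\dots
\]
With $F_j=\partial_jF$, put also
\[
\rho_0=F_2,\qquad\rho_1=F_1-\tfrac13F_2^2-DF_2,\qquad\tau=F_0-\tfrac13F_1F_2+\tfrac2{27}F_2^3.
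\]

\begin{lemma}\label{l1}
We have
\begin{gather}
D_t(Z)-D_z(F_*)=[F_*,Z],\label{zc}\\
D_z\rho_0=-3D\zeta_0,\qquad D_z\rho_1=-3D\zeta_1,\qquad D_z\tau\sim D_t\zeta_0,\qquad D_t\zeta_1\sim0.\label{can}
\end{gather}
In particular, $\rho_0,\rho_1\in\cC$, and $\tau\in\cC$ if $\rho_0$ is constant.
\end{lemma}
\begin{proof}
Extend linearization to all functions by the chain rule and $(V_i)_*=D^iZ$. Then $(Da)_*=D\circ a_*$, and $(D_za)_*=D_z(a_*)+a_*Z$ for local $a$. The derivation $\Delta(a)=(D_ta)_*-D_t(a_*)-a_*F_*$ vanishes on local functions and satisfies $\Delta(Da)=D\circ\Delta(a)$. Applying it to (\ref{G}) gives $L\Delta(V)=0$, so $\Delta(V)=0$. Hence the linearization of $D_tV=D_zF$ is (\ref{zc}).

The coefficients of $D^2$, $D$ and $D^0$ in (\ref{zc}) give
\begin{gather*}
-D_zF_2=3D\zeta_0,\qquad -D_zF_1=3D^2\zeta_0+3D\zeta_1+2F_2D\zeta_0,\\
D_t\zeta_0-D_zF_0\sim(F_1-DF_2)D\zeta_0+F_2D\zeta_1.
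\end{gather*}
These are the first three relations (\ref{can}). The fourth holds because the residue of a commutator lies in $\operatorname{Im}D$.
\end{proof}

We say that a local function $a$ has \emph{weight} $j$ if $D_za=-j\zeta_0a$.

\begin{lemma}\label{l2}
If $a\ne0$ has weight $j\ne0$, then $\rho_0=\frac3jD\log a+\const$.
\end{lemma}
\begin{proof}
By (\ref{can}), $D_z$ annihilates $\rho_0-\frac3jD\log a$.
\end{proof}

\subsection{Normal form}

Let $y$ be any coordinates complementing the $u_j$. Write $D=\sum u_{j+1}\partial_j+X$ and $D_t=\sum D^j(F)\partial_j+Y$, where $X,Y$ are vector fields in $y$. Compatibility means that $\sum D^j(F)\partial_jX=[D,Y]$. We use two facts.

First, for a vector field $K$ in $y$ and a function $a$,
\begin{equation}\label{kill}
KV=0,\quad[D,K]=aK\quad\Longrightarrow\quad K=0,
\end{equation}
because such a field annihilates every $V_i$.

Second, let $\theta$ be local of order $m\ge2$, or of order $m=1$ when $\partial_2^2F=0$. Integration by parts gives (cf.\ \cite[(2.9)]{MS2})
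\begin{equation}\label{top}
D_t\theta\equiv\bigl(\tfrac32D\partial_m^2\theta-F_2\,\partial_m^2\theta-u_{m+1}\partial_m^3\theta\bigr)u_{m+1}^2+\dots,
\end{equation}
where the omitted terms have order at most $m+1$ and are linear in $u_{m+1}$. The same calculation applies to $X$ in place of $\theta$, with $[D,\cdot\,]$ in place of $D$. If $X$ has order $m$, compatibility therefore gives $\partial_m^3X=0$ and $\frac32[D,\partial_m^2X]=F_2\,\partial_m^2X$.

\medskip\noindent\emph{Lowering the order of $X$.}
Start with $y=(V,\dots,V_{k-1})$. Suppose that $X$ has order $m\ge2$ and that $V$ is one of the $y$. The coefficient of $D^{m-1}$ in $V_*=Z$ is $(\partial_mX)V$, so this vanishes. By (\ref{kill}), $\partial_m^2X=0$. Take as new $y$ first integrals of $\partial_{m-1}+\partial_mX$, with $V$ among them. This lowers the order of $X$.

So we may assume that $X$ has order at most one, and then $\zeta_0=(\partial_1X)V$. If $\theta\in\cC$ has order at most two, then $D_z\theta$ is linear in $u_2$. Since $D^2V=\zeta_0u_2+\dots$, it follows that $\partial_2^2\theta$ has weight $2$.

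\medskip\noindent\emph{Dependence on $u_2$.}
Take $\theta=\rho_0$. If $\partial_2^3F\neq0$, Lemma \ref{l2} makes $F_2$ linear in $u_2$, which is absurd. Thus $p=\frac12\partial_2^2F$ depends only on $u,u_1$. Taking $\theta=\rho_1+DF_2$, we find that $b=\partial_1p-\frac43p^2$ has weight $2$.

If $b=0$, then $p=0$ or $p=-\frac34(u_1+s(u))^{-1}$. If $b\neq0$, put $Q=-3/(2b)$. Lemma \ref{l2} gives $F_2=-\frac32D\log Q+\const$, so $p=-\frac34\partial_1Q/Q$. The definition of $b$ then yields $\partial_1^2Q=2$. After a change of $u$, either $Q=(u_1+s)^2$ with constant $s$, or $Q=(u_1+s(u))^2+1$.

In these four cases, respectively, define a variable $\phi$ by
\[
\text{(A) }\phi=u;\qquad u_1+s=v(\phi),\ \text{ where }\ \text{(B) }v=\tfrac12\phi^2,\quad\text{(C) }v=e^\phi,\quad\text{(D) }v=\sinh\phi.
\]

In case (A), the first relation (\ref{can}) shows that $\zeta_0$ has order zero. Hence $\partial_1^2X=0$ by (\ref{kill}), and one more reduction gives $X=X(u,y)$ and $V=V(u,y)$. As before, $\partial_1^2\theta$ now has weight $2$ for every $\theta(u,u_1)\in\cC$. By Lemma \ref{l2}, $F_2$ is linear in $u_1$, and a change of $u$ makes $F_2=q(u)$. Taking $\theta=\rho_1$, we see that $\partial_1^3F$ has weight $2$, so it is constant. We scale it to $-3\varepsilon$ with $\varepsilon\in\{0,1\}$.

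From now on a prime denotes $\partial/\partial\phi$, a dot denotes $\partial/\partial u$ at fixed $\phi$, and $\xi\theta=(v-s)\dot\theta$. In case (A), dotted terms and $\xi$ are absent. In cases (B)--(D),
\begin{equation}\label{Fv}
F=v'\phi_2-\tfrac12v''\phi_1^2+(q-\dot s)v'\phi_1+r(u,\phi),
\end{equation}
where $q=F_2+3D\log v'$ is a function of $u,\phi$ and is constant in (C) and (D). In all four cases we get
\begin{equation}\label{phi}
\phi_t=\phi_3+q\phi_2-\tfrac\varepsilon2\phi_1^3+(n+q')\phi_1^2+g\phi_1+h,
\end{equation}
with coefficients depending on $u,\phi$. Indeed, in (B)--(D) the relation $v'\phi_t=(D+\dot s)F$ gives
\begin{equation}\label{ngh}
\varepsilon=\frac{v'''}{v'},\qquad n=\frac{v''}{v'}\bigl(q-\tfrac32\dot s\bigr),\qquad g=\frac{r'}{v'}+(\xi+\dot s)(q-\dot s),\qquad h=\frac{(\xi+\dot s)r}{v'}.
\end{equation}

Put $\Phi=D_z\phi$, which is a function of $\phi,u,y$, and let $\kappa=\Phi'$. Replacing $F_*$ and $Z$ by $(\phi_t)_*\phi_*^{-1}$ and $\Phi_*\phi_*^{-1}$ is a gauge transformation, so it preserves (\ref{zc}). Up to $O(D^{-1})$ the new operators are $\sum(\partial\phi_t/\partial\phi_j)D^j$ and $\kappa$. Hence Lemmas \ref{l1} and \ref{l2} hold with $F_j=\partial\phi_t/\partial\phi_j$ and $\zeta_0=\kappa$. The exception is the last relation (\ref{can}), which we use only in case (A).

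\emph{From now on $\rho_0=q$, $\rho_1$, $\tau$, weights and orders refer to $\phi$.} Thus a local function of order zero is a function of $u,\phi$. Formula (\ref{top}) holds in these variables for all $m\ge1$. From $D_zq=-3D\kappa$ we get $\kappa'=0$.

\subsection{Determining equations}

In cases (B)--(D), include $u$ among the variables on which $X$ and $Y$ act. Then $X$ depends on $\phi$ but not on its derivatives. Splitting $\phi_tX'=[D,Y]$ in $\phi_3,\phi_2,\phi_1$ gives
\begin{equation}\label{Y}
Y=X'\phi_2-\tfrac12X''\phi_1^2+(qX'-[X,X'])\phi_1+W,
\end{equation}
where $W$ has order zero, together with
\begin{gather}
X'''=\varepsilon X',\qquad nX'=qX''-\tfrac32[X,X''],\label{W1}\\
W'=gX'-[X,qX']+[X,[X,X']],\qquad[X,W]=hX'.\label{W2}
\end{gather}
Similarly, $D_t\Phi=D_z\phi_t$ splits into $D_zq=-3X\kappa$ and
\begin{gather}
\varepsilon\kappa=0,\qquad\tfrac32(X''-\varepsilon X)\Phi+(D_z+\kappa)n=0,\label{S1}\\
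D_zg+3XX'\Phi+2(n+q')X\Phi+(3X+2q)X\kappa=0,\label{S2}\\
W\Phi=(X^3+qX^2+gX)\Phi+(D_z-\kappa)h.\label{S3}
\end{gather}

Case (B) needs one more normalization. Here $X=X_2\phi^2+X_1\phi+X_0$ and $XV+\dot sV=\phi\Phi$. If $X_1=0$, then $\Phi=\kappa\phi$ and $\phi$ has weight $-1$, contrary to Lemma \ref{l2}. So $X_1\ne0$. The second equation (\ref{W1}) reads
\[
nX_1=3\dot sX_2-3[X_1\phi+X_0,X_2],
\]
and therefore $n$ is linear in $\phi$. A change $u\to U(u)$ replaces $q$ by $q-\frac32D\log\dot U$, which allows us to remove the $\phi^2$ term of $q$. So in case (B) we assume
\[
q=n(u)\phi+\tfrac32\dot s.
\]

For $\theta$ of order zero, integration by parts in $\theta'\phi_t+\dot\theta F$ gives, up to a function of order zero,
\begin{equation}\label{Om}
D_t\theta\equiv\tfrac12(\theta'''-\varepsilon\theta')\phi_1^3+\Omega(\theta)\phi_1^2+\dots,\qquad
\Omega(\theta)=n\theta'-q\theta''+\tfrac32(\xi\theta''-v''\dot\theta).
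\end{equation}

\begin{lemma}\label{l3}
\begin{enumerate}
\item[(a)] A function of nonzero weight is constant.
\item[(b)] If $\theta\in\cC$ has order at most one, then $\partial^2\theta/\partial\phi_1^2$ is constant.
\item[(c)] If $\theta\in\cC$ has order zero, then $\theta'''=\varepsilon\theta'$ and $\Omega(\theta)$ is constant.
\end{enumerate}
If $q$ is not constant, all these constants are zero.
\end{lemma}
\begin{proof}
By Lemma \ref{l2}, a function $a\ne0$ of weight $j\ne0$ depends on none of $\phi,\phi_1,\dots$, and $q=\frac3j\xi\log a+\const$. With our normalizations of $q$, this forces both $a$ and $q$ to be constant. In (b), $D_z\theta$ is linear in $\phi_1$, so $\partial^2\theta/\partial\phi_1^2$ has weight $2$. Part (c) is (b) applied to (\ref{Om}).
\end{proof}

In case (B), part (c) means that
\begin{equation}\label{thB}
\theta=a(u)u_1+\beta\phi+\chi(u),\qquad\beta=\const,\qquad\Omega(\theta)=n\beta-\tfrac32\dot\chi=\const.
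\end{equation}

\subsection{Equations with a constant nonzero $q$}

\begin{lemma}\label{l4}
Let $q=c$ be a nonzero constant.
\begin{enumerate}
\item[(a)] All $D_t^j\rho_1$ and $D_t^j\tau$, $j\ge0$, are equivalent to functions of order zero.
\item[(b)] In case (A), suppose that some element of $\cC$ is not equivalent to a function of order zero. Then $D_t\rho_1=D\sigma+\const$, where $D_t\sigma$ is equivalent to a function of order zero.
\end{enumerate}
\end{lemma}
\begin{proof}
No local function satisfies $D\log a=\frac23c$. So (\ref{top}) shows that if the least order in the class of $\theta$ is $m\geq1$, then for $D_t\theta$ it is $m+1$. In particular, every finite-dimensional $D_t$-invariant space of classes consists of classes of order zero. If all classes in $\cC$ have order zero, there is nothing to prove. Otherwise their orders are unbounded, and we construct such an invariant space containing $\rho_1$, $\tau$ and, in case (A), $\sigma$.

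Return for a moment to the original variables. For $\theta\in\cC$ put $\gamma=\delta\theta/\delta u$ and $\Gamma=\gamma_*$. The operator $\Gamma$ is self-adjoint, of twice the least order of $\theta$. We have $\gamma V=DS$, where $S$ may be linear in $x$ in order to absorb an element of $\ker D$. With $\mu=\partial S/\partial V_{k-1}$, the expression $\gamma V+\mu(V_k-G)$ is a total derivative for independent functions $u$ and $V$. Its two variational derivatives, restricted to (\ref{G}), give
\[
\gamma=-L^\dagger\mu,\qquad D_z\gamma=M^\dagger\mu.
\]
Linearizing, we get $\Gamma=-L^\dagger\mu_*+O(D^{2k})$ and $D_z(\Gamma)+\Gamma Z=M^\dagger\mu_*+O(D^{2k})$. Since $M^\dagger=Z^\dagger L^\dagger$,
\[
D_z(\Gamma)+\Gamma Z+Z^\dagger\Gamma=O(D^{2k}).
\]
Put $\nabla_z=D_z-[Z,\cdot\,]$ and $\nabla_t=D_t-[F_*,\cdot\,]$. They commute by (\ref{zc}). Take two such operators $\Gamma,\tilde\Gamma$ of orders $2m<2\tilde m$. A first order root $\cR$ of $\Gamma^{-1}\tilde\Gamma$ has local coefficients and satisfies $\nabla_z\cR=O(D^{1+2k-2m})$. Choose $m$ so large that this is $O(D^{-10})$, and pass to the variable $\phi$ by conjugation.

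If $\nabla_zA$ has lower order than an operator $A$ with local coefficients, then the leading coefficient of $A$ is annihilated by $D_z$ and is therefore constant. So we may take $\cR=D+r_0+r_1D^{-1}+\dots$. We have $\nabla_zF_*=D_t(Z)=O(D^0)$. Subtracting powers of $\cR$ successively, we obtain
\[
F_*=P(\cR)+b_0+b_1D^{-1}+\dots,
\]
where $P$ is a cubic polynomial with constant coefficients. As $q$ is constant, so is $r_0$, and we take $r_0=0$. The same subtraction applies to $\nabla_t\cR$, because $\nabla_z\nabla_t\cR=O(D^{-7})$. It gives
\[
\nabla_t\cR=D(b_0)+\bigl(D_t(r_1)+D(b_1)\bigr)D^{-1}+\dots=\sum_{i=0}^3p_i\cR^{-i}+O(D^{-4})
\]
with constants $p_i$. Hence $b_0$ and $D_t(r_1)+D(b_1)$ are constant. Moreover,
\[
D_t\res\cR^j\equiv j\sum_ip_i\res\cR^{j-1-i},\qquad j=1,2,3,
\]
so these three residues span a $D_t$-invariant space of classes. It contains $\rho_1=3r_1+\const$ and $\tau\equiv3r_2+cr_1$, since $\res\cR^2\equiv2r_2$. In case (A) we have $\res F_*=0$, so it also contains $\sigma=-3b_1=3\res P(\cR)$.
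\end{proof}

\section{Classification}\label{s4}

\subsection{Nonconstant $q$}

By Lemma \ref{l3}(a), only (A) with $\varepsilon=0$ and (B) occur. Recall that $q\in\cC$.

\medskip\noindent\emph{Case (A).}
Differentiating the second equation (\ref{S1}) twice shows that $n''$ has weight $3$, so $n''=0$. Lemma \ref{l3} gives $q'''=0$ and $nq'=qq''$. After an affine change of $u$, the pair $(q,n)$ is $(3u,0)$ or $(3u^2,3u)$. In both cases the solutions of $\Omega(\theta)=0$ are spanned by $1$ and $q$. Applying this to $\rho_1\equiv g-\frac13q^2$ and $D_tq\equiv q'h$, we get
\[
g=\tfrac13q^2+\alpha q,\qquad q'h=\lambda q+\mu,\qquad D_tq=D\sigma+\lambda q+\mu,
\]
with constants $\alpha,\lambda,\mu$. Put $\rho_2=\tau+\frac13\sigma$. Applying $D_z$ to the last equation and using (\ref{can}), we find $D_z\rho_2\sim\lambda\kappa$. Since $D_t\kappa\sim D_z\tau$, it follows that
\[
D_t\rho_2-\lambda\tau\in\cC.
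\]

For $q=3u$ we have $\frac13\sigma\equiv u^3+\frac32\alpha u^2$ and $\tau\equiv-u^3-3\alpha u^2$. By (\ref{Om}) and Lemma \ref{l3}, $\Omega(\alpha u^2)=0$, so $\alpha=0$. Then $\lambda u^3\in\cC$, so $\lambda=0$. This is (K11).

For $q=3u^2$ we have $\frac13\sigma\equiv-3u_1^2+u^6+\frac32\alpha u^4$ and $\tau\equiv3u_1^2-u^6-3\alpha u^4+h'$. Thus $\rho_2\equiv-\frac32\alpha u^4-\frac16\mu u^{-2}$. The coefficient of $u_1^3$ in $D_t\rho_2-\lambda\tau$ gives $\alpha=\mu=0$, and then the coefficient of $u_1^2$ gives $\lambda=0$. This is (K10).

\medskip\noindent\emph{Case (B).}
Formula (\ref{thB}) for $\theta=q$ shows that $n$ is constant and $\ddot s=\frac49n^2$. Here $n\neq0$, since $q$ is not constant. An affine change of $u$ gives
\[
n=3,\qquad s=2u^2+c_1,\qquad q=3w,\qquad w=\phi+2u.
\]
The right-hand side $F^0$ of (K9) has the form (\ref{Fv}) with these $s$ and $q$. Its flow satisfies $w_t=D(w_2+3ww_1+w^3)$, see Section \ref{lin}. By homogeneity, its coefficient $g$ is quadratic in $\phi$. The same is true for $F$, because $\rho_1\equiv g-\frac13q^2\in\cC$. Therefore, by (\ref{ngh}),
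\[
F-F^0=\tilde r=a\phi^4+e\phi^3+b\phi^2+\omega,
\]
where $a,e,b,\omega$ are functions of $u$. Since $\delta w/\delta u=2+4u/\phi+\phi_1/\phi^2$,
\[
D_tw\equiv\tilde r\,(2+4u/\phi)-\xi\bigl(\tfrac13a\phi^3+\tfrac12e\phi^2+b\phi-\omega/\phi\bigr).
\]
This must have the form (\ref{thB}). The coefficients of $\phi^5,\phi^4,\phi^3,\phi^{-1},\phi$ give
\[
\dot a=0,\qquad\dot e=8a,\qquad\dot b=8ua+4e,\qquad s\dot\omega=\dot s\omega,\qquad \dot sb+s\dot b+\tfrac12\dot\omega=\const.
\]
So $b$ is a polynomial, $\omega=\omega_0s$ with constant $\omega_0$, and $s(b+\frac12\omega_0)$ is linear in $u$. Hence $b=-\frac12\omega_0$, and then $a=e=0$. Thus $\tilde r=-\omega_0u_1$, and we obtain (K9).

\subsection{Constant $q=c$ and $\varepsilon=0$}

Here $\rho_1\equiv g$ and $\tau$ both lie in $\cC$. We begin with the subcase to which the others reduce.

\begin{lemma}\label{l5}
Let $u_t=u_3+cu_2+g(u)u_1+h(u)$ have a nondegenerate negative symmetry. Then $g'''=h''=0$. If $g'\ne0$, then $c=h'=0$. If $g''\ne0$, then $h=0$.
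\end{lemma}
\begin{proof}
We have $\tau\equiv h'-\frac c3g$. An element $\theta(u)$ of $\cC$ is quadratic, and $D_t\theta\equiv-c\theta''u_1^2+h\theta'$. By Lemma \ref{l4}(a), the $u_1^2$ term is absent for $g$, $h'$ and their iterates. Hence all $(h\,d/du)^jh'$ are quadratic, which forces $h=\lambda u+\mu$.

Let $g'\neq0$. If $P(D_t)g=D\sigma+\const$ for a polynomial $P$, then (\ref{can}) gives $D_z\sigma\sim-3P(D_t)\zeta_1$. As $D_t\zeta_1\sim0$, we conclude that
\begin{equation}\label{flux}
D_t\sigma\in\cC.
\end{equation}

Suppose $c\ne0$. Then $g''=0$, and we may take $g=2u$. For $P=D_t-\lambda$ we get $\sigma\equiv2u^2$ and $D_t\sigma\equiv-4cu_1^2+4uh\in\cC$. Lemma \ref{l4}(b) now says that $\lambda=0$ and that this same class has order zero, a contradiction. So $c=0$.

Suppose $g=u^2$, and take $P=(D_t-\lambda)(D_t-2\lambda)$. Then
\[
\sigma\equiv\lambda(\tfrac12u^4-3u_1^2)+\lambda u^4+\tfrac83\mu u^3,\qquad D_t\sigma\equiv(12\lambda u+8\mu)u_1^3+\dots
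\]
By (\ref{flux}) and Lemma \ref{l3}(b), $h=0$.

It remains to exclude $g=3u$, $h=\lambda u$ with $\lambda=3\nu\ne0$. By (\ref{W1}), (\ref{S1}) and (\ref{kill}) we have $X''=0$, so $X=u\se+X_0$. Put $d=[X_0,\cdot\,]$, $\sh=d\se$ and $\delta=[\,\cdot\,,W|_{u=0}]$. Equations (\ref{W2}) give
\[
[\se,[\se,\sh]]=0,\qquad d(\se+[\se,\sh])=0,\qquad\delta\se=3\nu\se-d^2\sh,\qquad\delta X_0=0.
\]
We work in the Lie algebra generated by $\se$ and $X_0$, modulo its centre. There $d$ and $\delta$ are commuting derivations, and $[\sh,\se]=\se$. Applying $d$ three times gives
\[
[d\sh,\se]=\sh,\qquad[d^2\sh,\se]-[\sh,d\sh]=d\sh,\qquad[d^3\sh,\se]-2[\sh,d^2\sh]=d^2\sh.
\]
Applying $\delta$ to $[\sh,\se]=\se$ and using the last relation, we get
\begin{equation}\label{rel}
[\sh,d^2\sh]=\nu\se.
\end{equation}
Call an eigenvalue of $[\sh,\cdot\,]$ a degree. The relations above show that
\[
\sh_1=\nu\se-d^2\sh,\qquad\se_1=[\sh_1,\se],\qquad\sff=d\sh+\tfrac12\se_1
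\]
have degrees $0$, $1$, $-1$, and that $[\sff,\se]=\sh$, $[\se_1,\se]=0$. The derivation $d_0=d-[\sff+\frac12\se_1,\cdot\,]$ annihilates $\se$ and $\sh$, so it preserves degrees. Splitting $d(\sff-\frac12\se_1)=\nu\se-\sh_1$ by degree gives
\[
d_0\sff=0,\qquad\sh_1=[\sff,\se_1],\qquad d_0\se_1=-2\nu\se.
\]
Put $\sff_1=[\sff,\sh_1]$, $\se_2=[\sh_1,\se_1]$ and $K=[\se_1,\se_2]$. Then
\[
\delta\se=2\nu\se+\sh_1,\qquad\delta\sh=\sff_1-\tfrac12\se_2,\qquad d_0^2\se_2=8\nu^2\se.
\]
Apply $\delta$ to (\ref{rel}) and take the part of degree one:
\[
\tfrac12[\se_2,\sh_1]+\tfrac14[\se_1,[\se_1,\sff_1]]-\tfrac14[\sff,K]-\tfrac14[\se_1,[\sff,\se_2]]-4\nu^2\se=2\nu^2\se.
\]
Since $[\sff,\se_2]=[\sff_1,\se_1]$ and $[\sff,K]=[\sh_1,\se_2]+[\se_1,[\sff,\se_2]]$, this reads $[\sff,K]=-8\nu^2\se$. The element $K$ has degree $2$ and commutes with $\se$, so bracketing with $\se$ gives $K=0$. Hence $\se=0$ modulo the centre.

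Thus the vector field $\se$ commutes with $X$. We have $X\kappa=0$, and (\ref{S2}) reads $V=-X\se V$. Differentiating in $u$ gives $\kappa=-\se^2V$. Therefore $\se V=X\kappa=0$ and $V=0$, which is absurd.
\end{proof}

The equations that remain in Lemma \ref{l5} are linear, (K2), or $u_t=u_3+uu_1+\mu$. The linear ones are equivalent to (K12). The last becomes (K1) in the variables $u-\mu t$ and $x+\frac12\mu t^2$.

\medskip\noindent\emph{Case (A) with $n\ne0$.}
Here $\tau\equiv n'u_1^2+h'-\frac c3g$, so $n'$ is constant. If $n'\ne0$, then $c=0$ by Lemma \ref{l4}, and $D_t\tau\equiv\frac23n'^2u_1^4+\dots$ contradicts Lemma \ref{l3}. So $n$ is a nonzero constant, and Lemma \ref{l3}(c) shows that $g$ and $h'$ are linear.

Suppose one of them is not constant. Then $u$ is equivalent to a combination of $\rho_1$ and $\tau$. Since $D_tu\equiv nu_1^2+h$, Lemma \ref{l4} gives $c=0$. But then $D_t^2u\equiv ng'u_1^3+3nh'u_1^2+hh'$ contradicts Lemma \ref{l3}(b).

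Hence $g$ and $h'$ are constant, and we take $g=0$. The function $\tilde u=u_1$ satisfies $\tilde u_t=\tilde u_3+c\tilde u_2+2n\tilde u\tilde u_1+h'\tilde u$. Remark \ref{elim} and Lemma \ref{l5} give $c=h'=0$, which leads to (K3).

\medskip\noindent\emph{Case (B).}
Here $n=0$ and $\dot s=\frac23c$. By (\ref{thB}) and (\ref{ngh}),
\[
g=a(u)u_1+\beta\phi+\gamma u+\const,\qquad r=\tfrac12au_1^2+\tfrac13\beta\phi^3+\gamma uu_1+\omega(u),
\]
with constants $\beta,\gamma$. The coefficient of $\phi^4$ in $\tau+\frac c3\rho_1\equiv h'-\xi g$ is $\dot a/16$, so $a$ is constant. With $\mu=\gamma-\frac12a\dot s$ we now have
\[
h=\tfrac14\mu\phi^3+\tfrac13\dot s\beta\phi^2+(\tfrac12\dot\omega-\mu s)\phi+(\mu s^2-s\dot\omega+\dot s\omega)\phi^{-1},
\]
and $\xi g\equiv0$. So (\ref{thB}) applies to $h'$ and gives
\begin{equation}\label{pole}
\mu s^2=s\dot\omega-\dot s\omega,\qquad h'\equiv\tfrac23\dot s\beta\phi+\tfrac12(\dot\omega+\mu s),\qquad\ddot\omega=\const.
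\end{equation}

If $c\ne0$, Lemma \ref{l4}(a) requires $\Omega(g)=\Omega(h')=0$, that is, $\gamma=0$ and $\ddot\omega=-\mu\dot s$. Differentiating the first relation (\ref{pole}) gives $\ddot\omega=2\mu\dot s$. Hence $\mu=a=\ddot\omega=0$.

If $c=0$ and $(\gamma,\ddot\omega)\ne(0,0)$, then $\cC$ contains some $\theta=u+\nu\phi$ with constant $\nu$. We have $D_t\theta\equiv-\frac32\phi_1^2+\tilde\theta$, where $\tilde\theta=r+\nu(h-\gamma\phi u_1)$. The coefficient of $\phi_1^2$ in $D_t^2\theta$ is $\Omega(\tilde\theta)-\frac32\xi g-3h'$. Its part even in $\phi$ equals $-3(\gamma\phi^2+\dot\omega)+\const$, contrary to Lemma \ref{l3}(b).

So $\gamma=\ddot\omega=0$ in both cases, and $g,h$ do not depend on $u$. If $(a,\beta)\ne(0,0)$, then Remark \ref{elim} and Lemma \ref{l5}, applied to (\ref{phi}), give $c=\dot\omega=0$. Adding a linear function of $x,t$ to $u$ then yields (K8). Now let $a=\beta=0$. If $s$ and $\omega$ are constant, the same change works. Otherwise, by (\ref{pole}), both are proportional to $u$ after a shift. Then $u\to e^{\dot sx-\dot\omega t}u$ and a Galilean transformation give (K8) with $c_1=c_2=0$.

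\subsection{Constant $q$ and $\varepsilon=1$}

Here $\rho_1=-\frac32\phi_1^2+\dots$, so $q=0$ by Lemma \ref{l4}. Next, $D_t\rho_1\equiv-n'\phi_1^4+\dots$, so $n'=0$. In case (D) we have $n=-\frac32\dot s\tanh\phi$, hence $s$ is constant. Thus $n$ is constant in (A) and zero in (C) and (D), and $\rho_1\equiv g-\frac32\phi_1^2$. Integration by parts gives
\begin{equation}\label{rho}
D_t\rho_1\equiv\tfrac12(g'''-4g')\phi_1^3+(ng'-3E)\phi_1^2+(\xi^2g'-v'\xi\dot g+gg'-3\xi h)\phi_1+g'h+\dot gr,
\end{equation}
where $E=h'+\frac12\xi(g-g'')+\frac12v\dot g$. By Lemma \ref{l3}, $g'''=4g'$, and $\lambda=ng'-3E$ is constant. The term linear in $\phi_1$ is reduced to order zero by $\theta'\phi_1\equiv-\xi\theta$.

\medskip\noindent\emph{Case (A).}
We have $g=c_1e^{2u}+c_2e^{-2u}$ and $3h=ng-\lambda u+\mu$. By Lemma \ref{l3}(c), the function
\[
g'h+\tfrac23\lambda g\equiv D_t\rho_1+\tfrac23\lambda\rho_1
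\]
is a combination of $1$ and $e^{\pm u}$. If $g\ne0$, the terms $e^{\pm4u}$, $ue^{\pm2u}$, $e^{\pm2u}$ give $n=\lambda=\mu=0$, which is (K4). If $g=0$, Lemma \ref{l5} for $\tilde u=u_1$ gives $\lambda=0$. Adding a linear function of $x,t$ to $u$ then gives (K4) with $c_1=c_2=0$.

\medskip\noindent\emph{Case (C).}
Now $r=av^3+bv+Rv^{-1}+\omega$, with coefficients depending on $u$, and
\[
E=2\dot bv+s\bigl(\tfrac52\dot av^2-\tfrac12\dot b+\dot\omega v^{-1}+\tfrac12\dot Rv^{-2}\bigr)
\]
is constant. If $s\ne0$, all four coefficients are constant. We remove $s,b,\omega$ by linear changes involving $x,t$, and remove $a$ by $u\to e^{\nu u}$. This gives (K7).

Let $s=0$. A change of $u$ and a Galilean transformation make $a=b=0$. Then (\ref{rho}) becomes
\[
D_t\rho_1\equiv3\dddot\omega v^2+(2R\dot\omega-\dot R\omega)v^{-2},
\]
and both coefficients vanish by Lemma \ref{l3}(c). If $\omega\ne0$, then $\omega$ is quadratic and $R=\const\cdot\omega^2$. So $\omega$ generates a M\"obius symmetry. Its flow removes $\omega$ from the equation, and we obtain (K7).

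Let $\omega=0$. By (\ref{W1}), $X=vX_++X_0+v^{-1}N$ and $[X,X_0]=0$. Since $\kappa=0$ and $XV=v\Phi$, we have $X_0V=NV=0$. Hence $X_0=0$ by (\ref{kill}). Choose $y$ so that $X_+=\partial_u$; then $\Phi=\dot V$. By the first equation (\ref{W2}), $W$ is a Laurent polynomial in $v$ with top term $-2v\ddot N$. The coefficient of $v^2$ in the second equation gives $\dddot N=0$. The coefficients of $v^{\pm2}$ in (\ref{S2}) give
\[
\dddot V=0,\qquad2R\dot V-\dot RV=3N^2\dot V.
\]
Thus $N$ and $V$ are quadratic in $u$. Because $NV=0$, the cubic term of $N\dot V$ vanishes, and $N^2\dot V$ has degree at most four. Differentiating five times in $u$, we get $R^{(6)}V+3R^{(5)}\dot V=0$. This says that $D_z(R^{(5)}u_1^3)=0$. So $R^{(5)}=0$, and we have (K7).

\medskip\noindent\emph{Case (D).}
Now $r=avv'^2+bv'^3+ev+\omega$, with coefficients depending on $u$, and
\[
E=\tfrac12s(5v^2+3)\dot a+v'(1+\tfrac52sv)\dot b+(2v-\tfrac12s)\dot e+\frac{\dot\omega-s\dot e+(s\dot\omega+\dot e)v}{v^2+1}.
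\]
Constancy of $E$ gives $s\dot a=\dot b=\dot e=\dot\omega=0$. If $\dot a=0$, linear changes involving $x,t$ give (K5). Otherwise $s=0$, and we may take $e=0$. Then (\ref{rho}) becomes
\[
D_t\rho_1\equiv\tfrac12(\dddot a+8a\dot a)v^3+\dot a\bigl(bv'(4v^2+1)+\omega(3v^2+1)\bigr).
\]
By Lemma \ref{l3}(c), the terms $e^{\pm3\phi}$ and $e^{\pm2\phi}$ must vanish. So $b=\omega=0$ and $\dddot a+8a\dot a=0$. This means $a=-\frac32\wp$, which gives (K6). Theorem \ref{th1} is proved.\qed

\section{Examples}\label{s5}

We now prove Theorem \ref{th2}. Second order negative symmetries of several of these equations are known \cite{A1,A2,K1,HK}. We need formulas valid for all values of the constants, together with a proof of nondegeneracy.

\begin{lemma}\label{l6}
Let $k=2$. Suppose that $G(u,u_1,u_2,0,0)$ does not depend on $u_2$ and has a simple zero as a function of $u_1$, at a point where $G$ is analytic. Then there are no $z$-integrals.
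\end{lemma}
\begin{proof}
Solve $G(u,u_1,u_2,0,0)=0$ for $u(x)$. At the jet of this solution, the field (\ref{char}) with $V=V_1=0$ vanishes. Its linear part sends $\partial_j$, $j\ge1$, to $\partial_1(G)\partial_{j+1}$ plus higher $\partial_i$. The values at this jet of the Lie algebra generated by all the fields (\ref{char}) form a subspace invariant under that linear map. This subspace projects onto the span of $\partial_0,\partial_1$, so it is the whole tangent space. The rank is therefore maximal at generic points as well.
\end{proof}

\subsection{Equations integrable by inverse scattering}

In these examples $q=n=s=\kappa=0$, and a multiple of $u_1$ may be added to $F$. We give $X$ and $W$, and define $Y$ by (\ref{Y}). Compatibility then amounts to (\ref{W1}) and (\ref{W2}). For $\phi=u$, the linearized equation amounts to (\ref{S1})--(\ref{S3}). For $u_1=v(\phi)$ it follows from
\begin{equation}\label{Veq}
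XV=v'\Phi,\qquad WV=v'X^2\Phi+D_zr.
\end{equation}
In each example $X$ and $W$ are tangent to a two-dimensional quadric. We restrict to it and apply Remark \ref{elim}. The standard bilinear form is denoted by $\langle\cdot,\cdot\rangle$, and $\vm^2=\langle\vm,\vm\rangle$.

For $\vm\in\mathbb C^2$, let $J(\vm)$ be the vector field on $(y_0,y)\in\mathbb C\times\mathbb C^2$ given by $J(\vm)y_0=\langle\vm,y\rangle$ and $J(\vm)y=y_0\vm$. It is tangent to the quadric $y^2-y_0^2=1$, and
\[
J(\vm)J(\mathbf l)y_0=\langle\vm,\mathbf l\rangle y_0,\qquad[J(\vm),[J(\vm),J(\mathbf l)]]=J(\vm^2\,\mathbf l-\langle\vm,\mathbf l\rangle\vm).
\]
Examples 1--3 are verified by substitution, using these two identities.

\medskip\noindent\emph{1. Equations (K1), (K2), (K4).}
Let $\vm=\phi\mathbf a+\mathbf b$ if $\varepsilon=0$, and $\vm=e^\phi\mathbf a+e^{-\phi}\mathbf b$ if $\varepsilon=1$. The constant term of $g$ is free, so there are linearly independent $\mathbf a,\mathbf b$ with $g=-\frac32\vm^2$. For $\varepsilon=0$ this holds for every nonconstant quadratic $g$. Take
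\[
X=J(\vm),\qquad W=\tfrac13gJ(\vm),\qquad V=\Phi=y_0.
\]

\noindent\emph{2. Equations (K3), (K5), (K7) with $R=0$, and (K8) with $(c_1,c_2)\ne(0,0)$.}
Put $u_1=v$, where $v=\phi$, $\sinh\phi$, $e^\phi$, $\frac12\phi^2$ respectively. Then $\phi$ satisfies an equation covered by Example 1. Choose a constant vector $\mathbf l$ with $\langle\mathbf l,\vm\rangle=v'$. For a constant $\beta$, take
\[
X=v\partial_u+J(\vm),\qquad W=r\partial_u+\tfrac13gJ(\vm),\qquad V=\langle\mathbf l,y\rangle-\beta,\qquad\Phi=y_0.
\]

\noindent\emph{3. Equation (K6).}
The function $\wp-\alpha$ solves the symmetric square of the Lam\'e equation $\ddot\vm=(2\wp+\alpha)\vm$. So the Lam\'e equation has a solution $\vm(u)\in\mathbb C^2$ with $\vm^2=\wp-\alpha$. The Gram determinant of $\vm,\dot\vm$ equals $-\frac14(4\alpha^3-g_2\alpha-g_3)$, and we choose $\alpha$ to make it nonzero. With $v=\sinh\phi$, take
\begin{gather*}
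X=v\partial_u+v'J(\vm),\qquad W=-\tfrac32\wp v'^2X+v'\vm^2J(\vm)-v[J(\vm),J(\dot\vm)],\\
V=y_0,\qquad\Phi=\langle\vm,y\rangle.
\end{gather*}

\noindent\emph{4. Equation (K7) with $R\ne0$.}
Let $\vN(u)\in\mathbb C^3$ be a quadratic polynomial with $\vN^2=-\frac23R$. This fixes the Gram matrix of its coefficients up to one parameter $\alpha$, the square of the coefficient of $u$. The Gram determinant is cubic in $\alpha$, and $(\vN\times\dot\vN)^2=-\frac23R\alpha+\dots$. We choose $\alpha$ so that neither vanishes.

On the sphere $y^2=1$ in $\mathbb C^3$, define vector fields by $I(\mathbf a)\langle\mathbf b,y\rangle=\langle\mathbf a\times\mathbf b,y\rangle$. With $v=e^\phi$, take
\begin{gather*}
X=v\partial_u+v^{-1}I(\vN),\qquad W=Rv^{-1}\partial_u+I\bigl(2v^{-1}\vN\times\dot\vN-2v\ddot\vN-\tfrac13Rv^{-3}\vN\bigr),\\
V=\langle\vN,y\rangle,\qquad\Phi=\langle\dot\vN,y\rangle.
\end{gather*}
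Equations (\ref{W2}) and (\ref{Veq}) reduce to $3\vN\times(\vN\times\dot\vN)=2R\dot\vN-\dot R\vN$, which follows from $\vN^2=-\frac23R$.

\medskip\noindent\emph{Nondegeneracy.}
Lemma \ref{l6} applies to all four examples. In Examples 1--3 take a point with $\vm^2\ne0$, $y_0=0$ and $y\perp\vm$. In Example 2 choose $\beta$ so that $V=0$ there. In Example 4 take $y$ parallel to $\vN\times\dot\vN$. At these points $V$ and $DV$ vanish and are local coordinates on the quadric.

In Example 1, $G(u,u_1,u_2,0,0)=\langle\vm',y\rangle u_1$, which has a simple zero. In the other examples it equals $v'X\Phi$, and we need a point with $X\Phi=0$ and $X'\Phi\ne0$. In Example 2 the chosen point is one. In Example 3 take $\phi=0$. In Example 4 take $v^2=-(\vN\times\dot\vN)^2/\det(\vN,\dot\vN,\ddot\vN)$.

\subsection{Linearizable equations}\label{lin}

For (K12) take $u_{xxz}=u_x$, to which Lemma \ref{l6} applies.

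Equation (K11) is obtained from $\psi_t=\psi_3+c_1x\psi$ by $u=\psi_1/\psi$. Let $\psi_z$ be a solution of the same linear equation with $\psi_{xz}=y_2\psi_z$, where $Dy_2=0$ and $D_ty_2=c_1$. With $y_1=\psi_z/\psi$ we have $V=Dy_1=(y_2-u)y_1$, which gives a negative symmetry of order two. A $z$-integral, written in terms of $\psi$, is annihilated by $\sum y_2^j\,\partial/\partial\psi_j$ for all $y_2$. So there is none.

For the remaining equations let $\psi_t=\psi_3$, $\psi_z=p$, $p_x=\psi$ and $p_t=\psi_2$. The densities $\psi^2$ and $\psi_1^2$ have $t$-fluxes $2\psi\psi_2-\psi_1^2$ and $2\psi_1\psi_3-\psi_2^2$, and $z$-fluxes $p^2$ and $\psi^2$. These fluxes are compatible. Define a potential $\chi$ by the table below, with $\chi_t$ equal to the corresponding $t$-flux and $\beta$ an arbitrary constant:
\[
\begin{array}{l|l|l|l|l}
\text{equation}&\chi_x&\chi_z&u&y\\ \hline
\text{(K8)},\ c_1=c_2=0&\frac12\psi^2&\frac12p^2+\beta&\chi&(p,\ \beta)\\[2pt]
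\text{(K9)}&\frac12\psi_1^2-c_1\psi^2&\frac12\psi^2-c_1p^2+\beta&\chi/\psi^2&(p/\psi,\ \beta/\psi^2)\\[2pt]
\text{(K10)}&\psi^2&p^2+\beta&\psi/\sqrt{2\chi}&(p/\sqrt{2\chi},\ \beta/\chi)
\end{array}
\]
Differentiating $u$ in $t$ gives the stated equation. In (K9) one has $w=\psi_1/\psi$, so $w_t=D(w_2+3ww_1+w^3)$.

In each row, $V=u_z$ is a function of $u,y$, the derivative $Dy$ is a function of $u,u_1,y$, and $V,DV$ are independent as functions of $y$. Remark \ref{elim} gives a negative symmetry of order two. Write a $z$-integral in terms of $\chi,\psi,\psi_1,\dots$. Since $\beta$ and $p$ are arbitrary, it is annihilated by $\partial/\partial\chi$, by $\partial/\partial\psi$ and by $\sum_{j\ge1}\psi_{j-1}\partial/\partial\psi_j$. Their commutators give every $\partial/\partial\psi_j$, so there is no $z$-integral. Theorem \ref{th2} is proved.\qed

\section{Conclusion}\label{s6}

For autonomous KdV-type equations, one negative symmetry without $z$-integrals is an integrability criterion. Up to point transformations, order two is always enough, although the hypothesis allows any order. This also determines which evolution equations the method of consistent triples \cite{K1} can reach under the assumptions of the Corollary.

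Three questions are not settled here. The definition in \cite{K1} allows explicit dependence on $x$, which we have excluded. We have classified the evolution equations, but not all functions $G$ for each of them. Finally, it is natural to ask whether the same criterion holds for equations of order five.

\begin{thebibliography}{99}
\bibitem{A1} V.E. Adler, Negative flows for several integrable models, arXiv:2310.11549.
\bibitem{A2} V.E. Adler, 3D consistency of negative flows, arXiv:2407.09813.
\bibitem{K1} M.P. Kolesnikov, The negative symmetry classification problem, arXiv:2505.05096.
\bibitem{Gar} R.N. Garifullin, Classification of semidiscrete hyperbolic type equations. The case of third order symmetries, arXiv:2212.02063.
\bibitem{K2} M.P. Kolesnikov, Multi-quadratic equations associated with KdV-type equations, arXiv:2611.14361.
\bibitem{AS} V.E. Adler, A.B. Shabat, Towards the theory of integrable hyperbolic equations of third order, arXiv:1206.4170.
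\bibitem{MS1} A.G. Meshkov, V.V. Sokolov, Integrable hyperbolic equations of sin-Gordon type, arXiv:0912.5092.
\bibitem{SS} S.I. Svinolupov, V.V. Sokolov, Evolution equations with nontrivial conservation laws, Funct. Anal. Appl. 16:4 (1982).
\bibitem{MS2} A.G. Meshkov, V.V. Sokolov, Integrable evolution equations with constant separant, arXiv:1302.6010.
\bibitem{HK} I.T. Habibullin, A.R. Khakimova, On a method for constructing the Lax pairs for integrable models via quadratic ansatz, arXiv:1702.04533.
\bibitem{HKS} I.T. Habibullin, A.R. Khakimova, A.O. Smirnov, Generalized invariant manifolds for integrable equations and their applications, arXiv:2103.16941.
\bibitem{ZS} A.V. Zhiber, A.B. Shabat, Systems of equations $u_x=p(u,v)$, $v_y=q(u,v)$ possessing symmetries, Sov. Math. Dokl. 30 (1984) 23--26.
\bibitem{SY} A.B. Shabat, R.I. Yamilov, Symmetries of nonlinear chains, Leningrad Math. J. 2 (1991) 377--400.
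\bibitem{WE} H.D. Wahlquist, F.B. Estabrook, Prolongation structures of nonlinear evolution equations, J. Math. Phys. 16 (1975) 1--7.
\bibitem{IM} S. Igonin, G. Manno, Lie algebras responsible for zero-curvature representations of scalar evolution equations, J. Geom. Phys. 138 (2019).
\bibitem{Sok} V.V. Sokolov, Symmetry approach to integrability and non-associative algebraic structures, arXiv:1711.10624, Section 3.5.
\end{thebibliography}

\end{document}
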